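\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\bR{\mathbb{R}}
\def\bH{\mathbb{H}}
\def\bL{\mathbb{L}}
\def\bD{\mathbb{D}}
\def\bS{\mathbb{S}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cR{\mathcal{R}}
\def\cV{\mathcal{V}}
\def\fR{\mathfrak{R}}
\def\fH{\mathfrak{H}}

\begin{document}

\title[A short proof of a support theorem]{A short proof of the support
theorem for an SPDE with multiplicative white noise on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of T.~Yastrzhembskiy's support theorem for a parabolic
SPDE on $\bR$ with multiplicative space-time white noise. No Wong--Zakai
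approximation is used. We mollify a stochastic convolution and divide the
resulting force by the noise coefficient. The proof applies to every
Lipschitz noise coefficient that vanishes at zero.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Throughout the paper $(\Omega,\cF,P)$ is a complete probability space with a
complete filtration $(\cF_t)$, and $W$ is a cylindrical Wiener process on
$L_2(\bR)$ relative to this filtration. Fix $T>0$ and put
\[
\Pi=[0,T]\times\bR,\qquad D=\partial/\partial x,\qquad
\cL=a(t,x)D^2+b(t,x)D .
\]
We study the equation
\begin{equation}\label{spde}
du=[\cL u+f(u,t,x)]\,dt+g(u)\,dW,\qquad u(0)=u_0 .
\end{equation}
The operator $\cL$ is uniformly elliptic, and its coefficients are only
measurable in $t$. The functions $f$ and $g$ are Lipschitz in $u$, and
$g(0)=0$. Solutions are understood as in N.V.~Krylov's $L_p$-theory
\cite{Kr}.

Let $\cH(T)$ consist of the Borel functions $h$ on $\Pi$ for which
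$\partial_th$ is a bounded Borel function belonging to $L_2(\Pi)$. Denote by
$\cR h$ the solution of the controlled equation
\begin{equation}\label{control}
\partial_tv=\cL v+f(v,t,x)+g(v)\,\partial_th,\qquad v(0)=u_0 ,
\end{equation}
and set $\fR=\{\cR h:h\in\cH(T)\}$. For $g(u)=u$, T.~Yastrzhembskiy \cite{Y}
proved that the support of the law of $u$ in a H\"older--Bessel space is the
closure of $\fR$. Our aim is a short proof of this theorem, under the same
assumptions and in the same spaces. The linearity of $g$, which the method of
\cite{Y} requires, plays no role in our argument, so we keep $g$ general.

Results of this kind go back to D.~Stroock and S.R.S.~Varadhan \cite{SV}. The
usual proof, developed by V.~Mackevi\v cius \cite{M}, I.~Gy\"ongy \cite{G},
and A.~Millet and M.~Sanz-Sol\'e \cite{MS}, derives both inclusions from one
approximation theorem of Wong--Zakai type and Girsanov's theorem. For
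space-time white noise this was carried out on an interval in \cite{BMS,CM}
and on the line in \cite{Y}. Most of the work lies in the approximation
theorem. In \cite{Y}, which contains the only earlier proof for \eqref{spde}
that we know of, this theorem needs a divergent Stratonovich correction, two
integrations by parts, and rates of convergence for polygonal approximations
of Wiener processes and their iterated integrals. For singular equations on a
torus, support theorems have been obtained by studying an enhanced noise
\cite{CF,HS}.

Another line of work uses the fact that, where the noise coefficient does not
vanish, a force can be divided by it and removed by Girsanov's theorem.
Together with small ball estimates, this gives support theorems for heat
equations with nondegenerate noise on a circle or an interval
\cite{AJM,Han}. For a coefficient vanishing at zero, a partial support
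theorem on the circle, for positive initial data and small times, is proved
in \cite[Section 6]{KKMS}.

Our proof takes its general plan from the first group of papers and the
division from the second. It rests on two observations. First, one can
mollify a whole It\^o term $G\,dW$ rather than the noise $W$. This produces a
smooth adapted force with almost the same effect on the solution, and no
correction term appears. Second, this force vanishes outside a small
neighborhood of the support of $G$. If $G=0$ wherever $|g|\le\delta$, the
force can therefore be divided by $g$, which turns it into a control. To use
this, let $g_\delta$ be $g$ truncated at the levels $\pm\delta$, and write
\[
g=g_\delta+(g-g_\delta).
\]
The first part of the noise is negligible as $\delta\downarrow0$. A control
can imitate the second part, which gives one inclusion. A control can also
cancel it, which gives the other.

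The remaining devices are classical: subtracting a stochastic convolution,
stopping before a change of measure, and the Yamada--Watanabe argument for
uniqueness in law. Apart from standard facts of analysis and stochastic
calculus, we quote only the results of \cite{Kr} that are already needed to
state the theorem. We neither use nor reprove the Wong--Zakai theorem of
\cite{Y}.

\section{Statement of the Main Result}\label{s2}

As in \cite{Y}, fix $\kappa\in(0,1/2)$ and $p>2$ with
$\gamma:=1/2-\kappa>3/p$, and numbers $\mu,\theta$ such that
\[
\gamma-1/p>\mu>\theta>2/p .
\]
Let $H^\nu_p=(1-D^2)^{-\nu/2}L_p(\bR)$ be the space of Bessel potentials,
with norm $\|\cdot\|_{\nu,p}$, and let $H^\nu_p(l_2)$ be its $l_2$-valued
version. The norm in $L_p=L_p(\bR)$ is denoted by $\|\cdot\|_p$. The support
will be taken in
\[
\cV=C^{\theta/2-1/p}([0,T],H^{\gamma-\mu}_p).
\]
For a stopping time $\tau\le T$, let $\bH^\nu_p(\tau)$ be the space of
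predictable $H^\nu_p$-valued processes with finite norm
$(E\int_0^\tau\|v(t)\|_{\nu,p}^p\,dt)^{1/p}$. The space $\bH^\nu_p(\tau,l_2)$
is defined in the same way, and $\bL_p(\tau)=\bH^0_p(\tau)$. The letter $N$
denotes constants that may vary from line to line.

Fix an orthonormal basis $(e_k)$ of $L_2$ consisting of bounded functions,
for example the Hermite basis. Then $w^k=(W,e_k)$ are independent Wiener
processes. Passing from $\cF_t$ to $\cF_{t+}$ preserves this property and the
solutions of \eqref{spde}, so we assume that the filtration is right
continuous.

\begin{definition}[\cite{Kr}]
The space $\cH^\gamma_p(\tau)$ consists of the processes
$v\in\bH^\gamma_p(\tau)$ with $v(0)\in L_p(\Omega,\cF_0,H^{\gamma-2/p}_p)$
for which there are $\bD v\in\bH^{\gamma-2}_p(\tau)$ and
$\bS v\in\bH^{\gamma-1}_p(\tau,l_2)$ such that, for each
$\psi\in C_0^\infty(\bR)$, a.s.\ for all $t\le\tau$,
\begin{equation}\label{weak}
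(v(t),\psi)=(v(0),\psi)+\int_0^t(\bD v(s),\psi)\,ds
+\sum_k\int_0^t(\bS^kv(s),\psi)\,dw^k(s).
\end{equation}
Its norm is the sum of the norms of $v$, $v(0)$, $\bD v$ and $\bS v$ in the
spaces just listed. We write $dv=F\,dt+G\,dW$ if $\bD v=F$ and
$\bS^kv=Ge_k$. The nonrandom elements of $\cH^\gamma_p(T)$ with $\bS v=0$
form the space $\fH^\gamma_p(T)$.
\end{definition}

\textit{Assumptions.} Let $K,\lambda>0$ and $\eta\in(0,\gamma)$ be constants.

\smallskip
(A1) The functions $a,b$ are Borel on $\Pi$, $\lambda\le a\le\lambda^{-1}$,
and for all $t$
\[
\|a(t,\cdot)\|_{C^{3/2+\kappa+\eta}}
+\|b(t,\cdot)\|_{C^{1/2+\kappa+\eta}}\le K .
\]

(A2) The function $f(r,t,x)$ is Borel on $\bR\times\Pi$ and Lipschitz in $r$
with constant $K$, and $f(0,\cdot,\cdot)\in L_p([0,T],H^{\gamma-2}_p)$.

(A3) $u_0\in H^{\gamma-2/p}_p$.

(A4) The function $g:\bR\to\bR$ is Lipschitz with constant $K$, and $g(0)=0$.

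\smallskip
The first three assumptions are those of the support theorem of \cite{Y},
where $g(r)=r$. We abbreviate $f(v(t,x),t,x)$ to $f(v)$.

\smallskip
\textit{Facts from the $L_p$-theory.} We use the following results of
\cite{Kr}.

\smallskip
(K1) \textit{Products} (Lemmas 5.2 and 8.4). For $\beta>|\nu|$ one has
$\|\zeta v\|_{\nu,p}\le N\|\zeta\|_{C^\beta}\|v\|_{\nu,p}$. In particular,
$\|\cL v\|_{\gamma-2,p}\le N\|v\|_{\gamma,p}$. Moreover, the norm of the
sequence $(ve_k)$ in $H^{\gamma-1}_p(l_2)$ is at most $N\|v\|_p$.

\smallskip
(K2) \textit{Solvability} (Theorem 5.1 with $n=\gamma-2$). Let $\tau\le T$ be
a stopping time and $v_0\in H^{\gamma-2/p}_p$. Let
$\Phi:L_p\to H^{\gamma-2}_p$ and $\Psi:L_p\to L_p$ be maps that depend
predictably on $(\omega,t)$ and are Lipschitz with a constant $M$ independent
of $(\omega,t)$. If $\Phi(0)\in\bH^{\gamma-2}_p(\tau)$ and
$\Psi(0)\in\bL_p(\tau)$, then the problem
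\[
dv=[\cL v+\Phi(v)]\,dt+\Psi(v)\,dW,\qquad v(0)=v_0,
\]
has a unique solution in $\cH^\gamma_p(\tau)$, and
\[
\|v\|_{\cH^\gamma_p(\tau)}\le N\big(\|\Phi(0)\|_{\bH^{\gamma-2}_p(\tau)}
+\|\Psi(0)\|_{\bL_p(\tau)}+\|v_0\|_{\gamma-2/p,p}\big),
\]
where $N=N(M,K,\lambda,\eta,\kappa,p,T)$. (The condition that \cite{Kr}
imposes on the lower order terms holds because, by (K1) and interpolation,
\[
\|bDv\|_{\gamma-2,p}+\|v\|_p\le N\|v\|_{\gamma-\eta/2,p}
\le\varepsilon\|v\|_{\gamma,p}+N_\varepsilon\|v\|_{\gamma-2,p}
\]
for every $\varepsilon>0$.)

\smallskip
(K3) \textit{Embedding} (Theorem 7.2). For every $\theta'\in(2/p,\mu)$ and
$v\in\cH^\gamma_p(T)$,
\[
E\|v\|^p_{C^{\theta'/2-1/p}([0,T],H^{\gamma-\mu}_p)}
\le N\|v\|^p_{\cH^\gamma_p(T)} .
\]

\begin{remark}\label{paths}
(i) Since $\gamma-\mu>1/p$, Sobolev's embedding theorem shows that the
elements of $\cV$ are continuous on $\Pi$ and tend to zero as $|x|\to\infty$,
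uniformly in $t$. Convergence in $\cV$ implies uniform convergence on $\Pi$.

(ii) Fix $\theta'\in(\theta,\mu)$ and call $\cV'$ the corresponding H\"older
space in (K3). By interpolation between H\"older norms, a sequence that is
bounded in $\cV'$ and converges in $C([0,T],H^{\gamma-\mu}_p)$ converges in
$\cV$. Applying this to piecewise linear approximations, we see that $\cV'$
lies in a separable subspace of $\cV$. Hence each $v\in\cH^\gamma_p(T)$ is a
random element of $\cV$ that belongs a.s.\ to the support of its law.
\end{remark}

\textit{The main result.} By (K2), equation \eqref{spde} has a unique
solution $u\in\cH^\gamma_p(T)$, and \eqref{control} has a unique solution
$\cR h\in\fH^\gamma_p(T)$ for each $h\in\cH(T)$. Let $S$ be the support of
the law of $u$ in $\cV$, and let $\fR_{cl}$ be the closure of $\fR$ in $\cV$.

\begin{theorem}\label{main}
Under assumptions \textup{(A1)--(A4)}, $S=\fR_{cl}$.
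\end{theorem}

For $g(r)=r$ this is the main theorem of \cite{Y}. Both inclusions will
follow from the next result. It says that a control can compensate for any
change of the noise coefficient made away from the zeros of $g$.

\begin{theorem}\label{approx}
Assume \textup{(A1)--(A4)}. Let $\sigma,\tilde\sigma:\bR\to\bR$ be Lipschitz
functions that vanish at zero and coincide on $\{r:|g(r)|\le\delta\}$ for
some $\delta>0$. Let $y\in\cH^\gamma_p(T)$ solve
\begin{equation}\label{y}
dy=[\cL y+f(y)]\,dt+\sigma(y)\,dW,\qquad y(0)=u_0 .
\end{equation}
Then there are $F_n\in\bL_p(T)$ such that the solutions
$z_n\in\cH^\gamma_p(T)$ of
\begin{equation}\label{z}
dz_n=[\cL z_n+f(z_n)+F_n]\,dt+\tilde\sigma(z_n)\,dW,\qquad z_n(0)=u_0,
\end{equation}
have the following properties for almost every $\omega$:
\begin{enumerate}
\item[(i)] $z_n\to y$ in $\cV$;
\item[(ii)] for all $n\ge n_0(\omega)$ one has $F_n=c_n\,g(z_n)$, where
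$c_n$ is a continuous function on $\Pi$ with compact support.
\end{enumerate}
\end{theorem}

\section{Auxiliary results}\label{s3}

The two lemmas of this section are standard. The first is the estimate in
(K2), applied to a difference of solutions.

\begin{lemma}\label{stab}
Let $\sigma$ be Lipschitz with constant $M$, and $\sigma(0)=0$. Suppose that
$v_1,v_2\in\cH^\gamma_p(T)$ have the same initial value and
\begin{align*}
dv_1&=[\cL v_1+f(v_1)+F]\,dt+\sigma(v_1)\,dW,\\
dv_2&=[\cL v_2+f(v_2)+F+r]\,dt+[\sigma(v_2)+q]\,dW,
\end{align*}
where $F,q\in\bL_p(T)$ and $r\in\bH^{\gamma-2}_p(T)$. Then
\[
E\|v_2-v_1\|_\cV^p\le
N\big(\|r\|^p_{\bH^{\gamma-2}_p(T)}+\|q\|^p_{\bL_p(T)}\big),
\]
where $N$ is independent of $F,r,q$ and depends on $\sigma$ only through $M$.
\end{lemma}

\begin{proof}
The difference $v_2-v_1$ solves the problem in (K2) with $v_0=0$ and
\[
\Phi(v)=f(v_1+v)-f(v_1)+r,\qquad \Psi(v)=\sigma(v_1+v)-\sigma(v_1)+q .
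\]
Since $\Phi(0)=r$ and $\Psi(0)=q$, the claim follows from (K2) and (K3).
\end{proof}

The second lemma is a localized form of Girsanov's theorem.

\begin{lemma}\label{girs}
Let $F\in\bL_p(T)$, and let $z\in\cH^\gamma_p(T)$ solve
\[
dz=[\cL z+f(z)+F]\,dt+g(z)\,dW,\qquad z(0)=u_0 .
\]
Put $c=F/g(z)$, where $0/0=0$ and $r/0=\infty$ for $r\ne0$. Then $z\in S$
a.s.\ on the event $\{c\in L_2(\Pi)\}$.
\end{lemma}

\begin{proof}
We first recall why the law of the solution of \eqref{spde} does not depend
on the filtered probability space. Let $U$ be the solution on the canonical
space of a sequence of Wiener processes. If $\tilde w=(\tilde w^k)$ is such a
sequence on another filtered space, then $U(\tilde w)$ is adapted and solves
the equation there, because the stochastic integrals in \eqref{weak} have
continuous integrands and are limits in probability of Riemann sums. By
uniqueness $U(\tilde w)$ is the solution, and it has the law of $U$.

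Now fix $m>0$ and set
\[
I(t)=\int_0^t\big(\|c(s)\|_2^2+\|z(s)\|_{\gamma,p}^p\big)\,ds,\qquad
\tau=T\wedge\inf\{t\le T:I(t)>m\}.
\]
The $[0,\infty]$-valued process $I$ is adapted, nondecreasing and left
continuous. Hence $\tau$ is a stopping time and $I(\tau)\le m$. In
particular, $c$ is finite and $F=c\,g(z)$ a.e.\ on $(0,\tau]\times\bR$. By
Novikov's criterion and Girsanov's theorem
\cite[Theorem 10.14 and Proposition 10.17]{DZ}, the processes
\[
\tilde w^k(t)=w^k(t)+\int_0^{t\wedge\tau}(c(s),e_k)\,ds
\]
are independent Wiener processes under a probability measure $Q$ equivalent
to $P$. Let $\tilde u$ be the solution of \eqref{spde} on $[0,T]$ driven by
$(\tilde w^k)$ under $Q$. By the first paragraph, $\tilde u\in S$ a.s.

Up to time $\tau$, Parseval's identity gives
$\sum_k(g(z)e_k,\psi)(c,e_k)=(F,\psi)$ for $\psi\in C_0^\infty(\bR)$. Thus
$z$ satisfies the same equation as $\tilde u$ on $[0,\tau]$. Since
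$I(\tau)\le m$, it is of class $\cH^\gamma_p(\tau)$ under $Q$ as well. By
uniqueness in (K2), $z=\tilde u$ on $[0,\tau]$ a.s. Therefore $z\in S$ a.s.\
on $\{I(T)\le m\}$, and it remains to let $m\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{approx}}\label{s4}

Set
\[
G=\sigma(y)-\tilde\sigma(y),\qquad
\Gamma=\{(t,x)\in\Pi:|g(y(t,x))|\ge\delta\}.
\]
Then $G\in\bL_p(T)$, and $G=0$ outside the random set $\Gamma$. Let
$X\in\cH^\gamma_p(T)$ solve the heat equation
\[
dX=D^2X\,dt+G\,dW,\qquad X(0)=0,
\]
and put $X(t)=0$ for $t<0$. Take a nonnegative $\rho\in C_0^\infty((0,1))$
with unit integral, write $\rho_n(s)=n\rho(ns)$, and define
\[
X_n(t,x)=\int_0^t\!\!\int_\bR\rho_n(t-s)\rho_n(x-\xi)X(s,\xi)\,d\xi\,ds,
\qquad F_n=\partial_tX_n-D^2X_n .
\]
These functions are smooth on $\Pi$, and $X_n(0)=0$. They are adapted, since
the mollifier involves only the past. By Young's inequality,
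$F_n\in\bL_p(T)$ and $X_n\in\cH^\gamma_p(T)$. Let $z_n$ be the solution of
\eqref{z}.

\medskip
\textit{Step 1. Convergence.} Put $Y_n=X-X_n$. Mollification commutes with
$(1-D^2)^{\gamma/2}$, so
\begin{equation}\label{Yn}
\|Y_n\|_{\bH^\gamma_p(T)}\to0 .
\end{equation}
Moreover, $X\in\cV'$ a.s.\ by (K3), and $X(0)=0$. Hence a.s.\ the functions
$X_n$ are bounded in $\cV'$ and converge to $X$ in
$C([0,T],H^{\gamma-\mu}_p)$. By Remark \ref{paths}(ii), $Y_n\to0$ in $\cV$
a.s.

Since $dY_n=[D^2Y_n-F_n]\,dt+G\,dW$, the process $y_n=y-Y_n$ starts from
$u_0$ and satisfies
\[
dy_n=[\cL y_n+f(y_n)+F_n+r_n]\,dt+[\tilde\sigma(y_n)+q_n]\,dW,
\]
where
\[
r_n=(\cL-D^2)Y_n+f(y)-f(y_n),\qquad q_n=\tilde\sigma(y)-\tilde\sigma(y_n).
\]
Compare this with \eqref{z}. Lemma \ref{stab}, (K1), the Lipschitz conditions
and \eqref{Yn} give
\[
E\|z_n-y_n\|_\cV^p\le N\|Y_n\|^p_{\bH^\gamma_p(T)}\to0 .
\]
Thus $z_n\to y$ in $\cV$ in probability. From now on $n$ runs through a
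subsequence along which the convergence is almost sure. This proves (i).

\medskip
\textit{Step 2. The support of $F_n$.} Fix $(t,x)\in\Pi$ and let
$\psi=\rho_n(x-\cdot)$. The real semimartingale $(X(s),\psi)$ starts from
zero, and $\rho_n(0)=0$. Integration by parts yields
\[
\partial_tX_n(t,x)=\int_0^t\rho_n'(t-s)(X(s),\psi)\,ds
=\int_0^t\rho_n(t-s)\,d(X(s),\psi).
\]
The drift part of the last integral is $D^2X_n(t,x)$. Therefore, a.s.,
\[
F_n(t,x)=\sum_k\int_0^t\rho_n(t-s)\,(G(s)\psi,e_k)\,dw^k(s).
\]
This is the terminal value of a continuous martingale that starts from zero
and has total quadratic variation
\[
\int_0^t\!\!\int_\bR\rho_n^2(t-s)\rho_n^2(x-\xi)G^2(s,\xi)\,d\xi\,ds .
\]
The integral is zero if $\operatorname{dist}((t,x),\Gamma)>2/n$, and a
continuous martingale is a.s.\ constant on the event where its quadratic
variation is zero. Apply this at all rational points $(t,x)$. By the
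continuity of $F_n$ we obtain that a.s., for all $n$,
\begin{equation}\label{supp}
F_n(t,x)=0\quad\text{whenever}\quad
\operatorname{dist}((t,x),\Gamma)>2/n .
\end{equation}

\medskip
\textit{Step 3. Division.} Fix $\omega$ for which (i) and \eqref{supp} hold.
By Remark \ref{paths}(i) and (A4), the sets $\Gamma$ and
$\Gamma'=\{|g(y)|\ge\delta/2\}$ are compact, $\Gamma'$ is a neighborhood of
$\Gamma$ in $\Pi$, and $g(z_n)\to g(y)$ uniformly. Hence, for all large $n$,
the support of $F_n$ lies in $\Gamma'$, and $|g(z_n)|\ge\delta/4$ on
$\Gamma'$. For such $n$ the function $c_n=F_n/g(z_n)$, with $0/0=0$, is
continuous and compactly supported, and $F_n=c_n\,g(z_n)$. This proves (ii).
\qed

\section{Proof of Theorem \ref{main}}\label{s5}

For $\delta>0$ let $g_\delta=\max(-\delta,\min(g,\delta))$. Both $g_\delta$
and $g-g_\delta$ vanish at zero and are Lipschitz with constant $K$, and
$g_\delta=g$ on $\{|g|\le\delta\}$. Since
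$|g_\delta(r)|\le\min(\delta,K|r|)$, dominated convergence gives
\begin{equation}\label{small}
\lim_{\delta\downarrow0}\|g_\delta(v)\|_{\bL_p(T)}=0
\qquad\text{for every }v\in\bL_p(T).
\end{equation}

\medskip
\textit{Proof of the inclusion $S\subset\fR_{cl}$.} Apply Theorem
\ref{approx} with
\[
\sigma=g-g_\delta,\qquad\tilde\sigma=0,
\]
and denote the solution of \eqref{y} by $y^\delta$. Equation \eqref{z} now
has no stochastic term. So, for almost every $\omega$ and all large $n$, the
path $z_n(\omega)$ belongs to $\fH^\gamma_p(T)$ and, by (ii), solves
\eqref{control} with
\[
h(t,x)=\int_0^tc_n(\omega,s,x)\,ds .
\]
This $h$ is in $\cH(T)$, so $z_n(\omega)\in\fR$ by uniqueness. By (i),
$y^\delta\in\fR_{cl}$ a.s.

The process $u$ satisfies the equation for $y^\delta$ with the additional
noise coefficient $q=g_\delta(u)$. By Lemma \ref{stab},
\[
E\operatorname{dist}(u,\fR_{cl})^p\le E\|u-y^\delta\|_\cV^p
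\le N\|g_\delta(u)\|^p_{\bL_p(T)},
\]
with $N$ independent of $\delta$. Now \eqref{small} shows that
$u\in\fR_{cl}$ a.s. Hence $S\subset\fR_{cl}$.

\medskip
\textit{Proof of the inclusion $\fR_{cl}\subset S$.} Fix $h\in\cH(T)$. Since
$\partial_th$ is bounded, the function
\[
\hat f(r,t,x)=f(r,t,x)+g(r)\,\partial_th(t,x)
\]
satisfies (A2) with a larger constant. Apply Theorem \ref{approx} with
$\hat f$ in place of $f$ and with
\[
\sigma=g_\delta,\qquad\tilde\sigma=g,
\]
and again denote the solution of \eqref{y} by $y^\delta$. Each $z_n$
satisfies the equation of Lemma \ref{girs} with the original $f$ and with
$F=F_n+g(z_n)\,\partial_th$. By (ii), a.s.\ for all large $n$,
\[
|F/g(z_n)|\le|c_n|+|\partial_th|\in L_2(\Pi).
\]
Lemma \ref{girs}, applied to each $n$, shows that a.s.\ $z_n\in S$ for all
large $n$. As $S$ is closed, (i) gives $y^\delta\in S$ a.s.

The function $\cR h$ satisfies the equation for $y^\delta$ with the
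additional noise coefficient $q=-g_\delta(\cR h)$. By Lemma \ref{stab},
applied with $\hat f$,
\[
\operatorname{dist}(\cR h,S)^p\le E\|\cR h-y^\delta\|_\cV^p
\le N\|g_\delta(\cR h)\|^p_{\bL_p(T)},
\]
with $N$ independent of $\delta$. By \eqref{small}, $\cR h\in S$. Thus
$\fR\subset S$, and so $\fR_{cl}\subset S$. \qed

\end{document}
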